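\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremheaderfont{\normalfont\scshape}
\theorembodyfont{\normalfont\itshape}
\theoremstyle{change}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pp}[Tm]{Proposition}
\newtheorem{Lm}[Tm]{Lemma}
\newtheorem{Cr}[Tm]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Df}[Tm]{Definition}
\newtheorem{Ex}[Tm]{Example}
\newtheorem{Rm}[Tm]{Remark}
\newenvironment{Pf}{\par\noindent{\scshape Proof }}{\hspace*{\fill}{\scshape QED}\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\tr}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\title{Isomorphism classes of Hopf algebras \\ of coloured trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
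\begin{document}
\maketitle

\begin{abstract}
We classify the Hopf algebras of coloured trees of van der Laan and Moerdijk up to
graded isomorphism, and show that each of them comes from a pre-Lie algebra.
\end{abstract}

\section{Introduction}

Moerdijk \cite{Moe} placed the Connes-Kreimer Hopf algebra of rooted trees
\cite{CK} in a two-parameter family. Van der Laan and Moerdijk \cite{LM} (cf.\ van
der Laan \cite{vdL}) extend this to a family $H_q$, indexed by
$q=(q_{1j},q_{2j})\in k^{2n}$, on trees whose edges carry one of $n$ colours. They
find a pre-Lie product on the primitives of the dual at the $2^n$ points with
$q_{1j}\in\{0,1\}$ and $q_{2j}=0$, and for $n=1$ they compare the coproducts as first
order deformations. More is known at special points. The Connes-Kreimer algebra
comes from a free pre-Lie algebra (Chapoton-Livernet \cite{CL}) and is cofree (Foissy
\cite{Foi02}, Chapoton \cite{Cha}). The work closest to ours is Foissy \cite{Foi21},
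who treats a different family on coloured trees, in which a cut is weighted by the
colours of the cut edges. He shows that its members with non-zero weight vector are
mutually isomorphic and come from free pre-Lie algebras; one of them is $H_q$ with
all $q_{1j}=1$ and all $q_{2j}=0$. A cocommutative planar case is studied by
Foissy-Peng-Xie-Zhang \cite{FPXZ}. To our knowledge it has not been determined which of
the $H_q$ are isomorphic.

We answer this question for all $n$ and all $q$, over any field of characteristic
zero. Let $\ell$ be the least $d\geq1$ such that $q_{1j}^d=q_{2j}^d$ for all $j$ (or
$\infty$ if there is none), and let $z$ be the number of colours with
$q_{1j}=q_{2j}=0$. Our main result (Theorem \ref{Tm:main}) is that \emph{a complete
invariant of the graded Hopf algebra $H_q$ is $\ell$ if $\ell\in\{1,\infty\}$, and
the pair $(\ell,z)$ otherwise}. Moreover, $H_q$ is isomorphic to the Connes-Kreimer
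algebra as an ungraded Hopf algebra exactly when $\ell=\infty$.

Section \ref{family} recalls the family. Section \ref{prelie} constructs a pre-Lie
product for every $q$, and decides when the product used in \cite{LM} is itself
pre-Lie. Section \ref{induced} produces the isomorphisms. Section \ref{order}
recovers $\ell$ from the coalgebra, and Section \ref{classif} recovers $z$ from
centralisers and completes the classification. Section \ref{asscase} treats planar
trees, for which we obtain a partial classification.

\section{Coproducts on coloured trees}\label{family}

Fix a field $k$ of characteristic zero and $n\geq1$. Graded vector spaces have finite
dimensional components, $|v|$ is the degree of $v$, and duals are graded duals. A
graded Lie algebra is an ordinary Lie algebra (no signs) graded in degrees $\geq1$.

Let $T_n$ be the span of the rooted trees with edges coloured by $\{1,\ldots,n\}$.
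The symmetric algebra $H=S(T_n)$ has the forests as a basis, and is graded by the
number of vertices. Joining the trees of the forest $f_j$ to a new root by edges of
colour $j$ defines a linear bijection
$\lambda:H^{\otimes n}\to T_n$. For $q\in k^{2n}$ and $i=1,2$ put
\[
\sigma_i(f_1\otimes\cdots\otimes f_n)=q_{i1}^{|f_1|}\cdots q_{in}^{|f_n|}\,
f_1\cdots f_n\qquad(0^0=1).
\]
By \cite[Theorem 4.2]{LM} there is a unique graded connected Hopf algebra structure
$H_q$ on the algebra $H$ such that
\begin{equation}\label{Eq:cop}
\Delta\lambda(f)=\sum\sigma_1(f')\otimes\lambda(f'')+\lambda(f')\otimes\sigma_2(f'')
\end{equation}
for $f\in H^{\otimes n}$. Here $\sum f'\otimes f''$ is the coproduct of $f$ in
$H_q^{\otimes n}$. The $\sigma_i$ are coalgebra morphisms. We write $e$ for the tree
with one vertex.

\begin{Df}
An integer $d\geq1$ is \emph{resonant} if $q_{1j}^d=q_{2j}^d$ for all $j$. The
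\emph{order} $\ell=\ell(q)$ is the least resonant integer, or $\infty$ if there is
none. A colour $j$ is \emph{null} if $q_{1j}=q_{2j}=0$, and \emph{generic} if
$q_{1j}^d\neq q_{2j}^d$ for all $d\geq1$. The number of null colours is $z=z(q)$.
\end{Df}

The order is infinite iff some colour is generic: if
$q_{1j}^{d_j}=q_{2j}^{d_j}$ for each $j$, then $d_1\cdots d_n$ is resonant. If
$\ell<\infty$, both parameters of each non-null colour are non-zero. The ratios
$q_{2j}/q_{1j}$ of these colours then generate a cyclic subgroup of $k^\times$ of
order $\ell$, and the resonant integers are the multiples of $\ell$.

\begin{Ex}\label{Ex:cocom}
The Connes-Kreimer algebra is given by $n=1$ and $q=(1,0)$, and has infinite order.
Order $1$ means $\sigma_1=\sigma_2$. In that case (\ref{Eq:cop}) shows, by induction
on the degree, that $H_q$ is cocommutative.
\end{Ex}

\section{Pre-Lie algebras from the dual}\label{prelie}

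Let $\g=\g_q$ be the Lie algebra of primitive elements of $H_q^*$. It consists of the
functionals that vanish on all forests other than trees, so it has a basis $D_t$ dual
to the trees. We put $x=D_e$. The Milnor-Moore Theorem \cite{MM} gives
$H_q^*=U(\g_q)$. Hence $H_q\cong H_{q'}$ as graded Hopf algebras iff
$\g_q\cong\g_{q'}$ as graded Lie algebras.

\begin{Df}
Let $L$ be a graded Lie algebra, and write $u^{(j)}$ for the copy of $u\in L$ in the
$j$-th factor of $L^n$. Define Lie algebra morphisms $\alpha,\beta:L\to L^n$ by
\[
\alpha(u)=\sum_jq_{1j}^{|u|}u^{(j)},\qquad\beta(u)=\sum_jq_{2j}^{|u|}u^{(j)},
\]
and put $\gamma=\alpha-\beta$. Let $M_q(L)$ be $U(L^n)=U(L)^{\otimes n}$, made into a
graded $L$-module by
\begin{equation}\label{Eq:act}
u\cdot b=\alpha(u)b-b\beta(u)=\gamma(u)b+[\beta(u),b].
\end{equation}
A \emph{$q$-cocycle} on $L$ is a linear map $\delta:L\to M_q(L)$ of degree $-1$ such
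that $\delta[u,v]=u\cdot\delta v-v\cdot\delta u$.
\end{Df}

The \emph{symbol} of a non-zero $b\in U(L^n)$ is its leading term in $S(L^n)$ for the
Poincar\'e-Birkhoff-Witt (PBW) filtration. Let $u\neq0$ be homogeneous. If $|u|$ is
resonant, then $u$ acts as $[\alpha(u),-]$. If not, then $\gamma(u)\neq0$, and by
(\ref{Eq:act}) the action of $u$ multiplies symbols by $\gamma(u)$.

\begin{Lm}\label{Lm:cocycle}
The transpose $\lambda^*$ restricts to a bijective $q$-cocycle
$\partial:\g\to M_q(\g)$, and $\partial x=1$.
\end{Lm}
\begin{Pf}
The map $\partial$ is bijective since $\lambda$ is a bijection onto $T_n$ and
$\g=T_n^*$. An element of $\g$ vanishes on a product of forests $f_1\cdots f_n$ unless
exactly one $f_j$ is non-empty. So the transposes of $\sigma_1,\sigma_2$ restrict to
$\alpha,\beta$ on $\g$, and (\ref{Eq:cop}) gives
\begin{equation}\label{Eq:leib}
\lambda^*(uv)=\alpha(u)\,\partial v+\partial u\,\beta(v)\qquad(u,v\in\g).
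\end{equation}
Now antisymmetrise in $u$ and $v$.
\end{Pf}

By a \emph{pre-Lie product} on a Lie algebra we mean a bilinear operation $\tr$ with
\begin{equation}\label{Eq:pl}
u\tr v-v\tr u=[u,v],\qquad[u,v]\tr w=u\tr(v\tr w)-v\tr(u\tr w).
\end{equation}
Let $u*v$ be the element of $\g$ that agrees with the product $uv$ on trees. This is
$v\bullet u$ in the notation of \cite[Corollary 5.1]{LM}, where the opposite
convention is used, and \cite[Theorem 5.2]{LM} says that $*$ is a pre-Lie product if
$q_{1j}\in\{0,1\}$ and $q_{2j}=0$ for all $j$.

\begin{Tm}\label{Tm:prelie}
Let $q\in k^{2n}$ be arbitrary.
\begin{enumerate}
\item The formula $u\tr v=\partial^{-1}(u\cdot\partial v)$ defines a pre-Lie product
on $\g_q$.
\item The operation $*$ is a pre-Lie product iff $q_{2j}=0$ for all $j$. In that case
it equals $\tr$.
\end{enumerate}
\end{Tm}
\begin{Pf}
Part (i) is the classical passage from a bijective cocycle to a pre-Lie product (cf.\
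Burde \cite{Bur}). The first identity in (\ref{Eq:pl}) is the cocycle condition, and
the second holds because $M_q(\g)$ is a module.

For (ii), note that $\partial(u*v)$ is given by (\ref{Eq:leib}). So $*$ equals $\tr$
if $\beta=0$. In general, (\ref{Eq:leib}) shows that $\partial$ maps
$[u,v]*w-u*(v*w)+v*(u*w)$ to
\[
\partial u\,\bigl(\beta(v)\beta(w)-\beta(v*w)\bigr)
-\partial v\,\bigl(\beta(u)\beta(w)-\beta(u*w)\bigr).
\]
If some $q_{2j}\neq0$, then $\beta(x)\neq0$. Take $u=w=x$ and
$v=\partial^{-1}(\beta(x)^2)$. The first product has PBW degree at most $2$ and the
second has symbol $\beta(x)^4$, so their difference is not zero.
\end{Pf}

\section{Isomorphisms from induced modules}\label{induced}

We first show that a bijective $q$-cocycle characterises $\g_q$. This is a graded
dual form of the universal property of $\lambda$ in \cite{Moe,vdL}.

\begin{Lm}\label{Lm:recog}
A graded Lie algebra $L$ with a bijective $q$-cocycle $\delta$ is isomorphic to
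$\g_q$.
\end{Lm}
\begin{Pf}
We build the isomorphism $\phi$ degree by degree, starting from $d=0$. Suppose that
$\phi$ is defined in degrees $\leq d$ and is an isomorphism of graded Lie algebras
$L/L_{>d}\to\g/\g_{>d}$. Passing to these quotients does not change $M_q$ in degrees
$\leq d$. So $\phi$ induces a bijection $\Phi:M_q(L)_{\leq d}\to M_q(\g)_{\leq d}$
which respects the actions in this range. Suppose also that
$\partial\phi=\Phi\delta$ on $L_{\leq d}$. The same formula then defines a bijection
$\phi:L_{d+1}\to\g_{d+1}$, and for $|u|+|v|=d+1$ we get
\[
\partial\phi[u,v]=\Phi(u\cdot\delta v-v\cdot\delta u)
=\phi u\cdot\partial\phi v-\phi v\cdot\partial\phi u=\partial[\phi u,\phi v].
\]
Thus both assumptions hold for $d+1$.
\end{Pf}

Write $L=K\oplus P$, where $K$ is the sum of the components of resonant degree and $P$
is the sum of the others. Then $K$ is a subalgebra and $[K,P]\subset P$. We regard $K$
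and $L$ as $K$-modules through the bracket, and write $L_{\mathrm{triv}}$ for $L$ with
the zero action.

\begin{Pp}\label{Pp:induced}
If $\ell>1$, there is an isomorphism of graded $L$-modules
$M_q(L)\cong U(L)\otimes_{U(K)}S(N)$, where
\[
N\cong\begin{cases}
L^{n-1}&\text{if }\ell=\infty,\\
K\oplus L^{n-z-1}\oplus L_{\mathrm{triv}}^z&\text{if }1<\ell<\infty.
\end{cases}
\]
\end{Pp}
\begin{Pf}
Let $u\in K$ act on $L^n$ by $[\alpha(u),-]$. We first find a graded $K$-submodule $N$
of the stated form with $L^n=\gamma(P)\oplus N$. If $\ell=\infty$, then $K=0$, and we
choose a generic colour $j$ and take $N=\bigoplus_{i\neq j}L^{(i)}$.

Let $\ell<\infty$ and put $r=n-z\geq1$. For $c_j\in k^\times$, the automorphism
$u^{(j)}\mapsto c_j^{|u|}u^{(j)}$ of $L^n$ identifies $M_q(L)$ with the module for the
parameters $c_jq_{ij}$. So we may assume that $q_{1j}=1$, and hence $q_{2j}^\ell=1$,
for all non-null $j$. Then $L^n=(L\otimes k^r)\oplus L_{\mathrm{triv}}^z$ as a
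$K$-module. For $0<i<\ell$, the sum $P_i$ of the $L_d$ with $d\equiv i$ modulo $\ell$
is a $K$-submodule. On it $\gamma(u)=u\otimes v_i$, where $v_i=(1-q_{2j}^i)_j$ is a
non-zero vector of $k^r$. Choose a hyperplane $V_i\subset k^r$ not containing $v_i$,
and take
\[
N=(K\otimes k^r)\oplus\bigoplus_{0<i<\ell}(P_i\otimes V_i)\oplus L_{\mathrm{triv}}^z
\cong K^r\oplus P^{r-1}\oplus L_{\mathrm{triv}}^z.
\]

In both cases the symmetrisation map $S(N)\to U(L^n)$ is $K$-linear, because $K$ acts
on $M_q(L)$ by the derivations $[\alpha(u),-]$. It therefore extends to a module map
$U(L)\otimes_{U(K)}S(N)\to M_q(L)$. By the PBW Theorem the source has a basis of
elements $u_1\cdots u_m\otimes b$, with $u_1\cdots u_m$ an ordered monomial in a
homogeneous basis of $P$ and $b$ a monomial in a basis of $N$. The image of such an
element has symbol $\gamma(u_1)\cdots\gamma(u_m)b$. As $\gamma$ is injective on $P$,
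these symbols form a basis of $S(\gamma(P)\oplus N)=S(L^n)$. So the map is bijective.
\end{Pf}

\begin{Tm}\label{Tm:iso}
Suppose that $\ell(q)=\ell(q')=\ell$, and, if $1<\ell<\infty$, that $z(q)=z(q')$. Then
$H_q\cong H_{q'}$ as graded Hopf algebras.
\end{Tm}
\begin{Pf}
If $\ell=1$, both Lie algebras are abelian by Example \ref{Ex:cocom}, and they have
the same underlying graded space. If $\ell>1$, Proposition \ref{Pp:induced} gives an
isomorphism $M_q(\g_q)\cong M_{q'}(\g_q)$. Composing it with $\partial$ we obtain a
bijective $q'$-cocycle on $\g_q$, and Lemma \ref{Lm:recog} applies.
\end{Pf}

When all $q_{1j}=1$ and all $q_{2j}=0$, the next result is due to Chapoton-Livernet
\cite{CL} for $n=1$ and to Foissy \cite{Foi21} for general $n$.

\begin{Tm}\label{Tm:free}
If the colour $j$ is generic, then $(\g_q,\tr)$ is the free pre-Lie algebra on those
$D_t$ for which $t$ has no edge of colour $j$ at the root.
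\end{Tm}
\begin{Pf}
Let $W$ be the span of these $D_t$. Then $\partial W=U(N)$ for
$N=\bigoplus_{i\neq j}\g^{(i)}$. By the proof of Proposition \ref{Pp:induced}, the
action $\tr$ gives a bijection $U(\g)\otimes W\to\g$. Induction on the degree shows
that $W$ generates $(\g,\tr)$, so the free pre-Lie algebra $F$ on $W$ maps onto $\g$.
By \cite{CL}, the rooted trees with vertices labelled by a basis of $W$ form a basis of
$F$. Hence $F\cong S(F)\otimes W$ as graded spaces. This recursion determines the
dimensions of the components, and it holds for $\g$ too. So $F\to\g$ is bijective.
\end{Pf}

\section{Recovering the order}\label{order}

Put $\bar\Delta f=\Delta f-f\otimes1-1\otimes f$ for $f$ of positive degree.

\begin{Df}
Let $R(H_q)$ be the set of $d\geq2$ for which there is a primitive $p\in H_q$ of degree
$d$ such that $p\otimes e$ is not in the image of $\bar\Delta$.
\end{Df}

Since $e$ spans the component of degree $1$, this set depends only on the graded
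coalgebra. We will find elements in it by pairing a relation in $\g$ with a suitable
primitive element. With a view to Section \ref{asscase}, we do not use the
commutativity of $H$ in this section.

In the next two lemmas $1<\ell<\infty$, and $a$ is the largest non-null colour. For
$u\in\g$ put $u_0=u$ and $u_{i+1}=u_i\tr x$. As $\partial(u\tr x)=\gamma(u)$, we have
\begin{equation}\label{Eq:kill}
u\tr x=0\qquad\text{if $\ell$ divides $|u|$}.
\end{equation}
Let $y=x_{\ell-1}$, which has degree $\ell$. Given $m\geq1$, define $w\in\g$ by
$\partial w=(y^{(a)})^{m-1}$. Then $w_{\ell-1}$ has degree $m\ell$, so $w_\ell=0$. For
$m=1$ we have $w=x$.

\begin{Lm}\label{Lm:relation}
In $\g$ we have $\sum_{i+j=\ell-1}[x_i,w_j]=0$.
\end{Lm}
\begin{Pf}
By (\ref{Eq:pl}), $[x_i,w_j]\tr x=x_i\tr w_{j+1}-w_j\tr x_{i+1}$. Hence
\[
\sum_{i+j=\ell-1}(x_i\tr w_j-w_j\tr x_i)
=y\tr w-w_\ell+\sum_{i+j=\ell-2}[x_i,w_j]\tr x.
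\]
The brackets on the right have degree $m\ell$, so the last sum vanishes by
(\ref{Eq:kill}), as does $w_\ell$. Finally
$\partial(y\tr w)=[\alpha(y),(y^{(a)})^{m-1}]=0$.
\end{Pf}

\begin{Lm}\label{Lm:prim}
For each $m\geq1$ there is a primitive element of $H_q$ of degree $m\ell$ on which
$w_{\ell-1}$ takes the value $1$.
\end{Lm}
\begin{Pf}
Extend all maps to power series in two central variables $X,Y$. Call a series in
$H[[X,Y]]$ \emph{balanced} if the coefficient of $X^iY^s$ has degree $i+s\ell$ for all
$i,s$. If $g_1,\ldots,g_n$ are balanced group-like series and
$g=g_1\otimes\cdots\otimes g_n$, then $\sigma_1(g)$ and $\sigma_2(g)$ are balanced and
group-like. The series
\[
E=X\lambda(g)-\sigma_1(g)+\sigma_2(g)
\]
is balanced, and (\ref{Eq:cop}) gives
\begin{equation}\label{Eq:skew}
\Delta E=\sigma_1(g)\otimes E+E\otimes\sigma_2(g).
\end{equation}

Let $h$ be a balanced group-like series in $Y$ alone, and let $g^0$ have $h$ in
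position $a$ and $1$ elsewhere. All degrees occurring in $h$ are multiples of $\ell$,
so $\sigma_1(g^0)=\sigma_2(g^0)$. Call this series $\bar h$. We claim that for
$1\leq i\leq\ell$ one can choose $g\equiv g^0$ modulo $X$ such that $X^i$ divides $E$.
For $i=1$ take $g=g^0$. Given such a $g$ for some $i$, write
\begin{equation}\label{Eq:lead}
E\equiv X^ip\,\bar h\pmod{X^{i+1}},\qquad p=\sum_{s\geq0}p_sY^s.
\end{equation}
The coefficient of $X^i$ in (\ref{Eq:skew}) shows that each $p_s$ is primitive. Its
degree is $i+s\ell$. If $i<\ell$, choose $j$ with $q_{1j}^i\neq q_{2j}^i$. This colour
is not null, so $j\leq a$ and $q_{1j}^\ell=q_{2j}^\ell\neq0$. Thus all the numbers
$c_s=q_{1j}^{i+s\ell}-q_{2j}^{i+s\ell}$ are non-zero. Replace $g_j$ by the balanced
group-like series
\[
\exp\Bigl(X^i\sum_sc_s^{-1}p_sY^s\Bigr)\,g_j.
\]
Modulo $X^{i+1}$ this does not change $X\lambda(g)$. It adds $X^ip\bar h$ to
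$\sigma_1(g)-\sigma_2(g)$, because the factors before position $j$ are $1$ modulo $X$.
So the new $E$ is divisible by $X^{i+1}$, which proves the claim.

Now take $g$ and $p$ as in (\ref{Eq:lead}) with $i=\ell$. For $u\in\g$ put
$\psi(u)=\pair{u}{\lambda(g)}=\pair{\partial u}{g}$. Then
\[
\psi(u\tr x)=\pair{\gamma(u)}{g}=\pair{u}{\sigma_1(g)-\sigma_2(g)}
=X\psi(u)-\pair{u}{E}.
\]
Iterating this gives
\[
0=\psi(w_\ell)=X^\ell\psi(w)-\sum_{i=0}^{\ell-1}X^{\ell-1-i}\pair{w_i}{E}.
\]
Take the coefficient of $X^\ell$. Since $w_{\ell-1}$ vanishes on products of elements
of positive degree, we find
\[
\pair{w_{\ell-1}}{p}=\pair{w_{\ell-1}}{p\bar h}=\pair{\partial w}{g^0}
=\pair{y}{h}^{m-1}.
\]
For $m=1$ and $h=1$ this yields a primitive element $\tilde p$ of degree $\ell$ with
$\pair{y}{\tilde p}=1$. For arbitrary $m$ take $h=\exp(Y\tilde p)$. Then
$\pair{y}{h}=Y$, and therefore $\pair{w_{\ell-1}}{p_{m-1}}=1$.
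\end{Pf}

\begin{Tm}\label{Tm:order}
Every element of $R(H_q)$ is resonant. If $\ell<\infty$, then $m\ell\in R(H_q)$ for all
$m\geq2$. Thus $R(H_q)$ is empty if $\ell=\infty$, and has greatest common divisor
$\ell$ otherwise.
\end{Tm}
\begin{Pf}
Let $p$ be primitive of degree $d$. Putting $p$ in position $j$, we have
\[
\bar\Delta\lambda(1\otimes\cdots\otimes p\otimes\cdots\otimes1)
=q_{1j}^d\,p\otimes e+q_{2j}^d\,e\otimes p,\qquad
\bar\Delta(pe)=p\otimes e+e\otimes p.
\]
If $q_{1j}^d\neq q_{2j}^d$, then $p\otimes e$ is a linear combination of these two
tensors. This proves the first statement.

Let $m\geq2$. If $\ell=1$, then $H_q$ is cocommutative, hence generated by its
primitive elements \cite{MM}. It has indecomposables in degree $m$, so it has a
primitive $p\neq0$ of that degree. The tensor $p\otimes e$ is not symmetric, so
$m\in R(H_q)$.

If $1<\ell<\infty$, let $p$ be given by Lemma \ref{Lm:prim}, and suppose that
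$\bar\Delta f=p\otimes e$. All $w_j$ have degree $>1$, so
\[
\pair{[x_i,w_j]}{f}=\pair{x_i\otimes w_j-w_j\otimes x_i}{p\otimes e}
=-\pair{w_j}{p}\pair{x_i}{e}.
\]
The sum of these numbers over $i+j=\ell-1$ is $-\pair{w_{\ell-1}}{p}=-1$. This
contradicts Lemma \ref{Lm:relation}.
\end{Pf}

\section{Centralisers and the classification}\label{classif}

It remains to recover the number of null colours. We write $U=U(\g)$ and $M=M_q(\g)$.
The dimensions of the components of $\g$ and $U$ depend only on $n$. Those of $\g$ are
non-decreasing, since $\g_{d+1}\cong M_d$ contains a copy of $\g_d$.

\begin{Lm}\label{Lm:nonzero}
Let $u,v\in\g$ be non-zero and homogeneous. If $|u|$ is not resonant and $|v|>|u|$,
then $[u,v]\neq0$.
\end{Lm}
\begin{Pf}
Project $\partial[u,v]=u\cdot\partial v-v\cdot\partial u$ to $M_q(\g/\g_{\geq|v|})$.
The second term vanishes there. The images of $u$ and $\partial v$ are non-zero, as
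their degrees are less than $|v|$. So the image of the first term has a non-zero
symbol, namely $\gamma(u)$ times the symbol of $\partial v$.
\end{Pf}

Assume that $1<\ell<\infty$. For $u\in\g$ let $Z_d(u)=\{v\in\g_d:[u,v]=0\}$, and put
\[
\kappa_d=\max\{\dim Z_d(u):\ 0\neq u\in\g_\ell\}.
\]

\begin{Pp}\label{Pp:null}
If $z=0$, then $\kappa_{2\ell}<\dim U_{2\ell-1}$. If $z\geq1$, then
$\kappa_{2\ell}\geq\dim U_{2\ell-1}$ and $\kappa_\ell=\dim(U^{\otimes z})_{\ell-1}$.
\end{Pp}
\begin{Pf}
By Theorem \ref{Tm:iso} we may assume that $q_{1j}=1$ for all non-null $j$. Identify
$M$ with $S(\g^n)$ by symmetrisation. An element $v$ of resonant degree then acts as
the derivation which is $[v,-]$ on the non-null copies of $\g$ and zero on the null
copies. Let $M^0\subset S(\g^n)$ be the subalgebra generated by the null copies. For
resonant $d$ put $\ab_d=\{v\in\g_d:\partial v\in M^0\}$. Then
$\dim\ab_d=\dim(U^{\otimes z})_{d-1}$, and the cocycle identity gives
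$[\ab_\ell,\ab_d]=0$.

We claim that for $u\in\g_\ell\setminus\ab_\ell$ and resonant $d$,
\begin{equation}\label{Eq:cent}
\dim Z_d(u)\leq\dim\g_{d-1}\qquad\text{and}\qquad Z_d(u)\cap\ab_d=0.
\end{equation}
The polynomial $\partial u$ involves the $j$-th copy of $\g$ for some non-null $j$. Let
$\nabla:M\to M\otimes\g$ be the derivation that sends $v^{(j)}$ to $1\otimes v$ and
kills the other copies. It commutes with the action of elements of resonant degree, and
$\nabla\partial u\neq0$. Choose a linear form $\xi$ on $M$, supported in a single
degree $c$, such that
\[
\pi=(\xi\otimes\id)\nabla:M\longrightarrow\g
\]
does not vanish on $\partial u$. Then $\pi\partial u$ has degree $\ell-1-c\geq1$, which
is not resonant. Since $c<\ell$, the form $\xi$ kills $v\cdot M$ whenever $|v|$ is
resonant. Hence $\pi(v\cdot b)=[v,\pi b]$ for such $v$ and all $b\in M$. For
$v\in Z_d(u)$ the cocycle identity now gives
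\[
[u,\pi\partial v]=[v,\pi\partial u].
\]
By Lemma \ref{Lm:nonzero} the right hand side vanishes only for $v=0$. So
$\pi\partial$ embeds $Z_d(u)$ in $\g_{d-1-c}$. As $\pi\partial$ kills $\ab_d$, this
proves (\ref{Eq:cent}).

If $z=0$, then $\ab_\ell=0$, so
$\kappa_{2\ell}\leq\dim\g_{2\ell-1}<\dim U_{2\ell-1}$. Let $z\geq1$, so that
$\ab_\ell\neq0$, and let $0\neq u\in\ab_\ell$. Then $Z_{2\ell}(u)\supset\ab_{2\ell}$,
which gives the lower bound on $\kappa_{2\ell}$. The second part of (\ref{Eq:cent})
says that no element of $\g_\ell\setminus\ab_\ell$ commutes with $u$, so
$Z_\ell(u)=\ab_\ell$. Since $\dim\ab_\ell\geq\dim\g_{\ell-1}$, the first part of
(\ref{Eq:cent}) shows that $\kappa_\ell=\dim\ab_\ell$.
\end{Pf}

\begin{Tm}\label{Tm:main}
Let $q,q'\in k^{2n}$. The graded Hopf algebras $H_q$ and $H_{q'}$ are isomorphic iff
one of the following holds:
\begin{enumerate}
\item $\ell(q)=\ell(q')=\infty$;
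\item $\ell(q)=\ell(q')=1$;
\item $1<\ell(q)=\ell(q')<\infty$ and $z(q)=z(q')$.
\end{enumerate}
\end{Tm}
\begin{Pf}
Each condition is sufficient by Theorem \ref{Tm:iso}. Conversely, isomorphic Hopf
algebras have the same order $\ell$ by Theorem \ref{Tm:order}. If $1<\ell<\infty$, they
also have the same $\kappa_\ell$ and $\kappa_{2\ell}$. By Proposition \ref{Pp:null},
$\kappa_{2\ell}$ decides whether $z=0$. If $z\geq1$, then $\kappa_\ell$ determines $z$,
because $\dim(U^{\otimes z})_{\ell-1}$ is strictly increasing in $z$.
\end{Pf}

\begin{Ex}
Suppose that $k$ contains a primitive $\ell$-th root of unity $\zeta$, with
$\ell\geq2$. Then there are exactly $n$ classes of order $\ell$, one for each
$0\leq z<n$. A representative has $z$ null colours and $(q_{1j},q_{2j})=(1,\zeta)$ for
the others. Over $\mathbb{Q}$ or $\mathbb{R}$ the whole family therefore consists of
$n+2$ classes. Over $\mathbb{C}$ it consists of a countable infinity of classes.
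\end{Ex}

Call a coalgebra \emph{cofree} if it is isomorphic to a tensor coalgebra with the
deconcatenation coproduct. No grading is involved in this notion.

\begin{Cr}\label{Cr:CK}
The following are equivalent.
\begin{enumerate}
\item The order of $q$ is infinite.
\item The pre-Lie algebra $(\g_q,\tr)$ is free.
\item The Lie algebra $\g_q$ is free.
\item The coalgebra $H_q$ is cofree.
\item As an ungraded Hopf algebra, $H_q$ is isomorphic to the Connes-Kreimer algebra.
\end{enumerate}
\end{Cr}
\begin{Pf}
Theorem \ref{Tm:free} shows that (i) implies (ii). A free pre-Lie algebra is free as a
Lie algebra \cite{Cha}, so (ii) implies (iii). If the graded Lie algebra $\g_q$ is
free, then it is free on a graded complement $V$ of $[\g_q,\g_q]$. Thus $H_q$ is the
shuffle Hopf algebra on its space of primitives $V^*$, which gives (iv). In a tensor
coalgebra the tensor product of any two primitive elements lies in the image of
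$\bar\Delta$. So (iv) forces $R(H_q)=\emptyset$, and (i) follows from Theorem
\ref{Tm:order}.

Under these conditions $V^*$ has countably infinite dimension. Indeed, by Theorem
\ref{Tm:iso} we may take all $q_{1j}=1$ and $q_{2j}=0$. The elements $t_0=1$,
$t_{d+1}=\lambda(t_d\otimes1\otimes\cdots\otimes1)$ then satisfy
$\Delta t_d=\sum_it_i\otimes t_{d-i}$, so $\log\sum t_dX^d$ has a non-zero primitive
coefficient in each positive degree. Hence, for every $n$, all $H_q$ of infinite order
are isomorphic to one and the same shuffle algebra. The Connes-Kreimer algebra is among
them. So (i) implies (v), and (v) implies (iv).
\end{Pf}

\section{The associative case}\label{asscase}

A planar $n$-tree is an $n$-coloured tree with, at each vertex, a linear order on the
incoming edges of each colour. Let $A$ be the free associative algebra on these trees.
Then $\lambda$ maps $A^{\otimes n}$ bijectively onto the span of the trees, and
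(\ref{Eq:cop}) defines a graded connected Hopf algebra $A_q$ \cite[Theorem 7.2]{LM}.

Let $\mathcal{D}$ be the set of $(n-1)$-tuples of planar forests, where a tuple with
$d$ vertices in total has degree $d+1$. Let $A^{\mathcal{D}}$ be the free associative
algebra on uncoloured planar rooted trees with vertices labelled by $\mathcal{D}$. If
$B_\omega$ adds a root labelled $\omega$, its coproduct is determined by
\begin{equation}\label{Eq:B}
\Delta B_\omega(f)=B_\omega(f)\otimes1+(\id\otimes B_\omega)\Delta f.
\end{equation}
Foissy \cite{FoiPl} shows that the graded Hopf algebra $A^{\mathcal{D}}$ is isomorphic
to its dual. The map $\Phi$ in the proof below is an analogue of the $(1-q)$-transform
of Krob-Leclerc-Thibon \cite{KLT}.

\begin{Tm}
Let $q\in k^{2n}$.
\begin{enumerate}
\item The Lie algebra of primitive elements of $A_q^*$ has a pre-Lie product.
\item The graded coalgebra $A_q$ determines $\ell(q)$.
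\item If $\ell(q)=\infty$, then $A_q\cong A^{\mathcal{D}}$ as graded Hopf algebras, and
$A_q$ is self-dual and cofree. If $\ell(q)<\infty$, then $A_q$ is neither self-dual nor
cofree.
\end{enumerate}
\end{Tm}
\begin{Pf}
Let $\g$ now denote the primitives of $A_q^*$, and replace $M_q(\g)$ by
$(A_q^*)^{\otimes n}$ with the action (\ref{Eq:act}). The proofs of Example
\ref{Ex:cocom}, Lemma \ref{Lm:cocycle}, Theorem \ref{Tm:prelie}(i) and all results of
Section \ref{order} apply unchanged. This gives (i) and (ii). It also shows that
$R(A_q)\neq\emptyset$ if $\ell<\infty$, so that $A_q$ is then not cofree. The dual of a
free algebra is cofree, so it remains to construct the isomorphism in (iii).

Let $j$ be a generic colour, let $S$ be the antipode, and put $C=A^{\otimes n}$. For
$f\in C$ define
\[
\nu(f)=\sum\lambda(f')\,S\sigma_2(f''),\qquad
\rho(f)=\sum\sigma_1(f')\,S\sigma_2(f''')\otimes f''.
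\]
The $\sigma_i$ are coalgebra morphisms, so $\rho:C\to A\otimes C$ is a left coaction.
With numbered Sweedler indices, (\ref{Eq:cop}) gives
\begin{align*}
\Delta\nu(f)&=\sum\bigl(\sigma_1f_{(1)}\otimes\lambda f_{(2)}
+\lambda f_{(1)}\otimes\sigma_2f_{(2)}\bigr)
\bigl(S\sigma_2f_{(4)}\otimes S\sigma_2f_{(3)}\bigr)\\
&=(\id\otimes\nu)\rho(f)+\nu(f)\otimes1.
\end{align*}
Let $I$ be the augmentation ideal of $A$. As $\nu\equiv\lambda$ modulo $I^2$, the map
$\nu$ is injective and $A$ is the free algebra on $\nu(C)$.

Let $\pi:C\to A^{\otimes(n-1)}$ apply the counit to the $j$-th factor. Then
\[
\Phi=(\id\otimes\pi)\rho:C\longrightarrow A\otimes A^{\otimes(n-1)}
\]
is a comodule map, where the target has coaction $\Delta\otimes\id$. We show that it is
bijective. It preserves the $I$-adic filtration, which is finite in each degree, and
$\gr\Phi$ is given by the same formula in the Hopf algebra $\gr A$. The latter is
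generated by the primitive elements $I/I^2$, so it is cocommutative. Hence $\gr\Phi$
is a morphism of connected coalgebras. On primitive elements of degree $d$ it is
\[
(u_1,\ldots,u_n)\longmapsto
\Bigl(\sum_i(q_{1i}^d-q_{2i}^d)u_i,\ (u_i)_{i\neq j}\Bigr),
\]
which is injective because $j$ is generic. A morphism of connected coalgebras that is
injective on primitives is injective. So $\Phi$ is injective, and it is bijective by
comparison of dimensions.

The set $\mathcal{D}$ is a basis of $A^{\otimes(n-1)}$. By the formula for $\Delta\nu$,
the operators $B_\omega(f)=\nu\Phi^{-1}(f\otimes\omega)$ on $A_q$ satisfy
(\ref{Eq:B}). The algebra morphism $A^{\mathcal{D}}\to A_q$ that commutes with all
$B_\omega$ is therefore a morphism of graded Hopf algebras. In both algebras the
$B_\omega$ are injective and the direct sum of their images is a space of free
generators. So the morphism is bijective, by induction on the degree.
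\end{Pf}

\begin{Rm}
Two questions are not settled here. For $1<\ell<\infty$ we do not know when two
algebras $A_q$ of order $\ell$ are isomorphic. And if the grading of $H_q$ is
forgotten, Example \ref{Ex:cocom}, Lemma \ref{Lm:nonzero} and Corollary \ref{Cr:CK}
still separate the three cases of Theorem \ref{Tm:main}, but we do not know whether the
classes within case (iii) remain distinct.
\end{Rm}

\end{document}
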